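# A short proof of the sharp $\ell^p$ inequality for the discrete Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Kwaśnicki proved that the discrete Hilbert transform has the same norm on $\ell^p(\mathbb Z)$ as the Hilbert transform has on $L^p(\mathbb R)$, for all $1<p<\infty$. We derive this from one identity: pairing the continuous Hilbert transform with integer translates of the Fejér kernel gives exactly the matrix of the discrete one. These translates are probability densities that sum to one, so Jensen's inequality completes the argument. The proof takes less than a page and uses no probability.

## 1. Introduction

Sequences and functions may be real or complex. Let $1<p<\infty$ and put
$$
q=\frac p{p-1},\qquad p^*=\max(p,q),\qquad C_p=C_q=\cot\frac{\pi}{2p^*}.
$$
The discrete and continuous Hilbert transforms are
$$
(Da)_n=\frac1\pi\sum_{m\ne n}\frac{a_m}{n-m},\qquad
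Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(y)}{x-y}\,dy .
$$
For $a\in\ell^p(\mathbb Z)$ the series converges absolutely, by Hölder's inequality. We give a new proof of the main theorem of [2].

**Theorem 1** (Bañuelos–Kwaśnicki [2, Theorem 1.1]). *For every $1<p<\infty$ and every $a\in\ell^p(\mathbb Z)$,*
$$
\|Da\|_p\le C_p\|a\|_p .
$$

The constant is best possible. This was known earlier, and we recall the reason in Section 4.

### Previous results

M. Riesz [11] and Titchmarsh [12] proved that $D$ is bounded on $\ell^p$. Pichorides [10], and independently Cole, proved that
$$
\|Hf\|_p\le C_p\|f\|_p\qquad (f\in L^p(\mathbb R)), \tag{P}
$$
and that this constant is sharp. Whether $D$ and $H$ have equal norms was an open question going back to an erroneous argument in [12]. Before [2], equality was known for $p^*=2^k$, by an argument of Verbitsky recorded by Laeng [6].

I know of the following routes to Theorem 1 for all $p$.

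* **The original proof [2].** It applies the Bañuelos–Wang inequality for orthogonal martingales [4], a probabilistic extension of (P), to Brownian motion conditioned to leave the half-plane at a lattice point. This bounds an auxiliary operator $\mathscr J\ne D$, whose kernel is found through a series of residue computations. One then constructs a probability kernel $\mathscr K$ with $D=\mathscr K\mathscr J$.
* **The proof of Bañuelos, Kim and Kwaśnicki [1].** It obtains $D=\mathscr K\mathscr J$ by Fourier analysis. It retains the conditioned process, the martingale inequality and the operator $\mathscr J$.
* **A recent preprint of Long [7].** It obtains the sharp norm of the Riesz–Titchmarsh transform, whose kernel is $1/(\pi(n+\frac12))$, extending the even-exponent case in [3]. This stronger result implies Theorem 1, because $D$ is that transform followed by convolution with a probability kernel. The proof passes through sharp Schatten-class inequalities, Heinävaara's tracial joint spectral measure and a determinant comparison.

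### What is new

Let
$$
\varphi(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2,\qquad \varphi_n(x)=\varphi(x-n),\qquad Ea=\sum_n a_n\varphi_n .
$$
We use the bilinear pairings $\langle a,b\rangle=\sum_n a_nb_n$ and $\langle f,g\rangle=\int_{\mathbb R}fg$. The new result is the exact factorization $D=E^*HE$.

**Theorem 2.** *For all finitely supported sequences $a$ and $b$,*
$$
\langle Da,b\rangle=\langle HEa,Eb\rangle .
$$

The map $E$ itself is familiar. Magyar, Stein and Wainger use it in their sampling principle [8, §2]. It also appears in [1], together with its contractivity, as the boundary value of the $h$-harmonic extension in dimension one. To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new.

The whole proof is in Section 2. Beyond basic Fourier analysis and the inequalities of Jensen and Hölder, it uses only the classical inequality (P). To make the paper self-contained, Section 3 proves the case of (P) that we need.

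## 2. The proof

Write $\hat f(t)=\int f(x)e^{-2\pi ixt}\,dx$. We use the standard formulas
$$
\widehat{Hf}(t)=-i\operatorname{sgn}(t)\,\hat f(t)\quad(f\in L^2),
\qquad \hat\varphi(t)=\max(1-|t|,0).
$$

**Proof of Theorem 2.** By bilinearity it suffices to show that $\langle H\varphi_m,\varphi_n\rangle$ is the $(n,m)$ entry of $D$. Put $k=n-m$. Apply Plancherel's theorem, and then translate $[-1,0]$ onto $[0,1]$. The translation leaves $e^{2\pi ikt}$ unchanged, so
$$
\begin{aligned}
\langle H\varphi_m,\varphi_n\rangle
&=-i\int_{-1}^1\operatorname{sgn}(t)\,(1-|t|)^2e^{2\pi ikt}\,dt\\
&=-i\int_0^1\big((1-t)^2-t^2\big)e^{2\pi ikt}\,dt\\
&=i\int_0^1(2t-1)\,e^{2\pi ikt}\,dt
=\begin{cases}\dfrac1{\pi k},&k\ne0,\\[2mm] 0,&k=0.\end{cases}
\end{aligned}
$$
This is the required entry. $\square$

**Proof of Theorem 1.** The Fourier coefficients of $t\mapsto e^{2\pi ixt}$ on $[-\frac12,\frac12]$ are $\frac{\sin\pi(x-n)}{\pi(x-n)}$. Parseval's identity therefore gives $\sum_n\varphi_n(x)=1$ for every real $x$. Also $\varphi_n\ge0$ and $\int\varphi_n=\hat\varphi(0)=1$.

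Let $a$ and $b$ be finitely supported. Jensen's inequality gives $|Ea|^p\le\sum_n|a_n|^p\varphi_n$. Integrating, and doing the same for $b$ and $q$, we get
$$
\|Ea\|_p\le\|a\|_p,\qquad \|Eb\|_q\le\|b\|_q . \tag{1}
$$

Suppose first that $p\le2$. By Theorem 2 and Hölder's inequality,
$$
|\langle Da,b\rangle|\le\|HEa\|_p\,\|Eb\|_q .
$$
Hence (P) and (1) give
$$
|\langle Da,b\rangle|\le C_p\|a\|_p\|b\|_q . \tag{2}
$$
Since $\langle Da,b\rangle=-\langle Db,a\rangle$ and $C_p=C_q$, inequality (2) holds for $p>2$ as well.

For general $a\in\ell^p$, apply (2) to the truncations of $a$ and pass to the limit. This is legitimate because $b$ is finitely supported and each series $(Da)_n$ converges. Taking the supremum over finitely supported $b$ with $\|b\|_q\le1$ proves the theorem. $\square$

## 3. The classical inequality (P)

We used (P) only for $1<p\le2$ and $f=Ea$, with $a$ finitely supported. Here is a proof of that case. It is Pichorides' argument [10], carried out in the half-plane (compare Grafakos [5]), and no novelty is claimed for it.

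We may assume that $a$ is real. For complex $a$, apply the real inequality to $\operatorname{Re}(e^{i\alpha}a)$, raise it to the power $p$ and integrate over $\alpha$. This gives the complex inequality, because $H$ and $E$ commute with taking real parts and
$$
\int_0^{2\pi}|\operatorname{Re}(e^{i\alpha}w)|^p\,d\alpha=|w|^p\int_0^{2\pi}|\cos\alpha|^p\,d\alpha .
$$

Put $\gamma=\pi/(2p)$, so that $C_p=\tan\gamma$. Using principal powers, define the continuous function
$$
U(u+iv)=\operatorname{Re}\big[(|u|+iv)^p\big]\qquad(u,v\in\mathbb R).
$$

**Step 1: $U$ is subharmonic.** Off the imaginary axis, $U$ is harmonic. Off the real axis, $U(w)$ is the maximum of the harmonic functions $\operatorname{Re}[w^p]$ and $\operatorname{Re}[(-w)^p]$, because
$$
\cos p\theta-\cos p(\pi-\theta)=2\sin\tfrac{p\pi}2\,\sin\!\big(p(\tfrac\pi2-\theta)\big)\ge0
\qquad(0\le\theta\le\tfrac\pi2).
$$
Finally, the mean of $U$ on the circle $|w|=r$ is $\frac{2r^p}{p\pi}\sin\frac{p\pi}2\ge0=U(0)$. Thus the local sub-mean inequality holds at every point.

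**Step 2: there is a constant $B>0$ such that**
$$
|v|^p+B\,U(u+iv)\le C_p^p\,|u|^p\qquad(u,v\in\mathbb R). \tag{3}
$$
On $(0,\frac\pi2)$ the positive function $\rho(\theta)=\sin^{p-1}\theta/\sin((p-1)\theta)$ is nonincreasing, since
$$
\frac{\rho'(\theta)}{\rho(\theta)}=(p-1)\big(\cot\theta-\cot((p-1)\theta)\big)\le0 .
$$
Let $B=\rho(\gamma)$ and $g(\theta)=(\sin^p\theta+B\cos p\theta)/\cos^p\theta$. Then
$$
g'(\theta)=\frac{p\sin((p-1)\theta)}{\cos^{p+1}\theta}\,\big(\rho(\theta)-\rho(\gamma)\big).
$$
So $g(\theta)\le g(\gamma)=\tan^p\gamma$ on $(0,\frac\pi2)$. This is (3) for $u+iv=e^{i\theta}$. The general case follows by homogeneity, symmetry and continuity.

**Step 3: integration.** The entire function
$$
F(z)=2\int_0^1\hat f(t)e^{2\pi izt}\,dt
$$
equals $f+iHf$ on $\mathbb R$. On $[0,1]$ the function $\hat f(t)=(1-t)\sum_n a_ne^{-2\pi int}$ is smooth. One integration by parts therefore gives a constant $M$ with $|F(z)|\le M/(1+|z|)$ for $\operatorname{Im}z\ge0$.

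The function $S=U\circ F$ is continuous and subharmonic, and $|S(z)|\le M^p(1+|z|)^{-p}$ in the closed upper half-plane. By the maximum principle it lies below its Poisson integral there. At the point $iy$ this says
$$
\pi y\,S(iy)\le\int_{\mathbb R}\frac{y^2}{x^2+y^2}\,S(x)\,dx\qquad(y>0).
$$
Let $y\to\infty$. Since $p>1$, the left side tends to $0$, and dominated convergence applies on the right. Hence $\int_{\mathbb R}S\ge0$.

Now put $u=f(x)$ and $v=Hf(x)$ in (3) and integrate over $\mathbb R$. We obtain $\|Hf\|_p^p\le C_p^p\|f\|_p^p$. $\square$

## 4. Remarks

**Sharpness.** The reverse inequality $\|H\|_{p\to p}\le\|D\|_{p\to p}$ is classical; see [11] and [6, Theorem 4.3]. We recall a proof. For $f,g\in C_c^\infty(\mathbb R)$, the function
$$
K(x,y)=\frac{f(y)g(x)-f(x)g(y)}{2\pi(x-y)}
$$
extends to a continuous, compactly supported function on $\mathbb R^2$, and $\iint K=\langle Hf,g\rangle$. Put $a_n=\varepsilon^{1/p}f(\varepsilon n)$ and $b_n=\varepsilon^{1/q}g(\varepsilon n)$. As $\varepsilon\to0^+$, convergence of Riemann sums gives
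$$
\langle Da,b\rangle=\varepsilon^2\sum_{n\ne m}K(\varepsilon n,\varepsilon m)\to\langle Hf,g\rangle,
\qquad \|a\|_p\to\|f\|_p,\qquad \|b\|_q\to\|g\|_q .
$$
This proves the reverse inequality. Since the constant in (P) is sharp [10], we conclude that
$$
\|D\|_{\ell^p\to\ell^p}=\|H\|_{L^p\to L^p}=\cot\frac{\pi}{2p^*}.
$$

**Why there is no error term.** For real $s\ne0$, two integrations by parts give
$$
(\varphi*H\varphi)(s)=2\int_0^1(1-t)^2\sin(2\pi st)\,dt=\frac{1-\varphi(s)}{\pi s}.
$$
Thus smoothing the kernel $1/(\pi s)$ twice with $\varphi$ multiplies it by $1-\varphi(s)$. This factor equals $1$ at every nonzero integer, and the smoothed kernel vanishes at $0$. This gives a second verification of Theorem 2.

**Vector-valued sequences.** Let $X$ be a Banach space such that $H$ is bounded on $L^p(\mathbb R;X)$. Theorem 2 and (1) hold, with the same proofs, when $a$ takes values in $X$ and $b$ in $X^*$. Hölder's inequality then gives
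$$
\|D\|_{\ell^p(\mathbb Z;X)\to\ell^p(\mathbb Z;X)}\le\|H\|_{L^p(\mathbb R;X)\to L^p(\mathbb R;X)} .
$$
Osękowski and Yaroslavtsev [9] obtained this by adapting the probabilistic method of [2].

**Scope.** The proof bypasses the auxiliary operator $\mathscr J$ of [2]. It does not determine the norm of $\mathscr J$ or of the Riesz–Titchmarsh transform, neither of which is needed for Theorem 1.
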